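\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\dP}{\mathbb P}
\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\dQ}{\mathbb Q}

\begin{document}

\title{The 99 real Nodes of Labs's Septic, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove without computer algebra that Labs's septic has exactly $99$
singular points, that they are nodes, and that they are real for the real
value of the parameter. A linear change of coordinates first removes the cubic
irrationality from the equation. The section by a plane of symmetry then turns
out to be the image of a line and a smooth cubic under the map which squares
the coordinates. The genus formula and B\'ezout's theorem determine its
singularities, and with them those of the surface.
\end{abstract}

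\maketitle

\section*{Introduction}

Let $\mu(d)$ be the largest number of nodes (ordinary double points) on a
surface of degree $d$ in $\dP^3(\dC)$ without other singularities. For small
$d$, the bounds collected or proved in \cite{labs} are:
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|c|c|}
\hline
$d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline\hline
$\mu(d)\ge$ & 1 & 4 & 16 & 31 & 65 & 99 & 168\\
\hline
$\mu(d)\le$ & 1 & 4 & 16 & 31 & 65 & 104 & 174\\
\hline
\end{tabular}
\end{center}
This note gives a short proof of the theorem of Labs which lies behind the
entry
\[
\mu(7)\ge 99.
\]

The bound $104$ is Varchenko's \cite{var}. Labs \cite{labs} improved on
Chmutov's $93$ nodes \cite{chm} with an explicit surface $S_\alpha$, where
$7\alpha^3+7\alpha+1=0$. He found it by experiments over prime fields; see
also the account in \cite{both}. His proof reduces the question to a plane
section by a lemma of Endra\ss, and then counts and classifies the singular
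points by Gr\"obner basis computations over $\dQ(\alpha)$. We know of no
earlier proof that does without a computer.

Two observations make these computations unnecessary. In suitable coordinates
$S_\alpha$ has an equation with small integer coefficients
(lemma~\ref{lemRat}). After three square roots are extracted, the equation of
the plane section factors into linear and cubic forms
(identity~(\ref{eqnKey})). Every remaining calculation with the plane section
concerns a single cubic curve, and all of them are written out below.

Several ideas come from earlier work. Reading off the nodes of a dihedral
surface from its planes of symmetry is the method of Endra\ss{} \cite{endr};
we prove the case we need. That the plane section consists of a line and a
sextic, whose nine nodes fall into three triples, was seen experimentally by
Labs \cite[Observations 1 and 2]{labs}, and this guided our choice of
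coordinates. The squaring map is familiar from Segre's trick
\cite{cc,endr}, where it is used to take preimages; here we take an image.
The only general results we rely on are B\'ezout's theorem and the genus
formula for plane curves.

\section{The Surface}\label{secSurface}

Fix $\alpha\in\dC$ with $7\alpha^3+7\alpha+1=0$. We use the same letter for a
form and for its zero set. Labs's septic is $S_\alpha:=P-U_\alpha$, where
\begin{align*}
P&:=x^7-21x^5y^2+35x^3y^4-7xy^6\\
&\qquad+7z\left[(x^2+y^2)^3-8z^2(x^2+y^2)^2+16z^4(x^2+y^2)\right]-64z^7,\\
U_\alpha&:=(z+a_5w)\left((z+w)(x^2+y^2)+a_1z^3+a_2z^2w+a_3zw^2+a_4w^3\right)^2,
\end{align*}
\begin{align*}
a_1&:=-\tfrac{12}7\alpha^2-\tfrac{384}{49}\alpha-\tfrac87,&
a_2&:=-\tfrac{32}7\alpha^2+\tfrac{24}{49}\alpha-4,\\
a_3&:=-4\alpha^2+\tfrac{24}{49}\alpha-4,&
a_4&:=-\tfrac87\alpha^2+\tfrac8{49}\alpha-\tfrac87,\\
a_5&:=49\alpha^2-7\alpha+50.
\end{align*}
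The number $\alpha$ enters only through the choice of the coordinate $w$:

\begin{Lem}\label{lemRat}
In the coordinates $x,y,z$ and $h:=(1+\alpha^2)(z+w)$, the form $S_\alpha$ is
\begin{equation}\label{eqnS}
S:=P-(h-z)\,C^2,\qquad C:=8h^3+4h^2z-4hz^2-8z^3-7h(x^2+y^2).
\end{equation}
\end{Lem}

\begin{proof}
Put $\kappa:=1+\alpha^2$. Then $7\alpha\kappa=-1$, so $\kappa\ne0$ and
$\kappa^2=\kappa-\alpha/7$. Hence $\kappa/\alpha^2=1+49\kappa^2=a_5$, which
gives $h-z=\alpha^2(z+a_5w)$. With $m:=z+w$ we have
\[
\alpha C=m(x^2+y^2)-\tfrac87\kappa^2m^3-\tfrac47\kappa m^2z+\tfrac47mz^2
-8\alpha z^3.
\]
The coefficients of $z^3,\ z^2w,\ zw^2,\ w^3$ in this expression are
\[
-\tfrac87\kappa^2-\tfrac47\kappa+\tfrac47-8\alpha,\qquad
-\tfrac{24}7\kappa^2-\tfrac87\kappa+\tfrac47,\qquad
-\tfrac{24}7\kappa^2-\tfrac47\kappa,\qquad
-\tfrac87\kappa^2.
\]
As $\kappa^2=\alpha^2-\alpha/7+1$, they equal $a_1,a_2,a_3,a_4$. Thus
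$U_\alpha=(z+a_5w)(\alpha C)^2=(h-z)C^2$.
\end{proof}

From now on we work with $S$, in the coordinates $(x:y:z:h)$.

\section{Passing to a Plane of Symmetry}

With $L:=x^3+4x^2z-4xz^2-8z^3$ we have
\[
P|_{y=0}=x^7+7x^6z-56x^4z^3+112x^2z^5-64z^7=(x-z)L^2.
\]
Writing $C_0:=C|_{y=0}$, the section of $S$ by $\{y=0\}$ is therefore the
plane septic
\begin{equation}\label{eqnf}
f:=(x-z)L^2-(h-z)C_0^2 .
\end{equation}
Let $R:=(0:0:1:0)$. This point lies on the axis $\{x=y=0\}$.

\begin{Lem}\label{lemSym}
Suppose that the singular points of $f$ are $R$ and $n$ real nodes with
$x\ne0$. Then $S$ has exactly $7n+1$ singular points, and all of them are real
nodes.
\end{Lem}

\begin{proof}
Write $(x+iy)^7=A+iB$ with $A,B\in\dR[x,y]$. Then $S-A$ is a polynomial in
$x^2+y^2$, $z$ and $h$. So $S$ is even in $y$, is invariant under the rotation
of $(x,y)$ by $2\pi/7$, and satisfies
\begin{equation}\label{eqnRot}
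x\,\partial_yS-y\,\partial_xS=-7B=-49x^6y+\cdots+7y^7.
\end{equation}
Hence all singular points of $S$ lie on $\{B=0\}$. This is the union of the
seven rotated copies of the plane $\{y=0\}$, any two of which meet exactly in
the axis. Since $S$ is even in $y$, its singular points in $\{y=0\}$ are those
of $f$. The rotations are real and fix the axis pointwise, so $S$ has exactly
$7n+1$ singular points, all real.

Consider a node of $f$ in the chart $x=1$. Differentiating (\ref{eqnRot})
with respect to $y$ gives $\partial_y^2S=-49$ there, and
$\partial_y\partial_zS=\partial_y\partial_hS=0$ by evenness. The Hessian
determinant of $S$ is thus $-49$ times that of $f$, and the point is a node of
$S$.

At $R$ we use the chart $z=1$. Up to terms of order three,
\[
S=-64+112(x^2+y^2)-(h-1)(-8-4h+4h^2)^2=112\,(x^2+y^2-h^2),
\]
so $R$ is a node as well.
\end{proof}

\section{The Cubic behind the Plane Septic}

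In the plane $\{y=0\}$ we take $\big(x-z:h-z:7(x+h)\big)$ as new coordinates;
this change is defined over $\dQ$. Let
$\varphi(\sigma:\tau:\rho):=(\sigma^2:\tau^2:\rho^2)$ be the squaring map onto
this plane. In other words, we substitute
\begin{equation}\label{eqnSub}
x-z=\sigma^2,\qquad h-z=\tau^2,\qquad 7(x+h)=\rho^2.
\end{equation}
By (\ref{eqnf}), $f$ becomes $(\sigma L-\tau C_0)(\sigma L+\tau C_0)$. The
third square root splits these factors further. With
\[
\Gamma(\sigma,\tau,\rho):=(\sigma-\tau)^3-(\sigma^2+4\sigma\tau-\tau^2)\rho
-(\sigma+\tau)\rho^2-\tfrac17\rho^3
\]
we have the identity
\begin{equation}\label{eqnKey}
8\,(\sigma L-\tau C_0)=(\sigma-\tau)\,\Gamma(\sigma,\tau,\rho)\,
\Gamma(\sigma,\tau,-\rho).
\end{equation}
Both sides are cubic in $\rho^2$, and their four coefficients are compared in
the appendix.

\begin{Lem}\label{lemCubic}
The cubic $\Gamma$ is smooth, and $\varphi$ maps it birationally onto an
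irreducible sextic $D$. Up to a constant factor, $f=(x-h)\cdot D$.
\end{Lem}

\begin{proof}
With $p:=\sigma-\tau$ and $t:=\sigma+\tau$,
\[
\Gamma=p^3-(t^2+tp-p^2)\rho-t\rho^2-\tfrac17\rho^3 .
\]
The only point of $\Gamma$ with $\rho=0$ has $p=0$, and
$\partial_\rho\Gamma=-t^2\neq0$ there. In the chart $\rho=1$ the partial
derivatives vanish when $t=3p^2+2p$ and $2t+p+1=0$, that is, at
$(p,t)=(-\frac12,-\frac14)$ and $(-\frac13,-\frac13)$. The values of $\Gamma$
at these points are $\frac5{112}$ and $\frac8{189}$. So $\Gamma$ is smooth,
hence irreducible of genus $1$.

Two distinct points have the same image under $\varphi$ exactly when they
differ by the sign of one coordinate. No such sign change preserves the curve
$\Gamma$, because $\sigma^3$, $\tau^3$ and $\rho^3$ all occur in its equation.
So $\varphi|_\Gamma$ is injective outside a finite set, and hence birational
onto its image $D$. Lines pull back to conics, so $\deg D=2\cdot3=6$.

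By (\ref{eqnKey}), the septic $f$ vanishes on $D$ and on the line
$\varphi(\{\sigma=\tau\})=\{x=h\}$. The degrees add up to $7$, which gives the
factorization.
\end{proof}

\section{The $15$ Nodes of the Plane Septic}

We recall the genus formula \cite[Exercise IV.1.8 and \S V.3]{har}. If an
irreducible plane curve of degree $d$ has a normalization of genus $g$, then
\[
\sum_Q\delta_Q=\tfrac12(d-1)(d-2)-g,
\]
where $Q$ runs over the singular points, $\delta_Q\ge1$, and $\delta_Q=1$ only
for a node or an ordinary cusp. A smooth point or a cusp has just one preimage
in the normalization.

For $D$ the normalization is $\Gamma$ and the sum is $10-1=9$. So if we find
nine points of $D$ with at least two preimages on $\Gamma$ each, they are
automatically nodes, and $D$ has no other singularity.

\subsection{Three Triples}
Each of the three sign changes supplies three such points.

\begin{Lem}\label{lemNine}
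The sextic $D$ has exactly nine singular points. They are real nodes, and none
of them lies on a line defined over $\dQ$.
\end{Lem}

\begin{proof}
Ordering $\Gamma$ by the powers of one variable at a time, we find
\begin{equation}\label{eqnThree}
\begin{aligned}
\Gamma(\xi,1,X)&=(\xi-X-3)(\xi^2-q_1)-\tfrac87e_1,\\
-\Gamma(1,\xi,X)&=(\xi-X-3)(\xi^2-q_2)+\tfrac87e_2,\\
-7\,\Gamma(X,1,\xi)&=(\xi+7X+7)(\xi^2-q_3)-56e_3,
\end{aligned}
\end{equation}
with the following polynomials $q_i$ and $e_i$ in $X$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$i$ & $q_i$ & $e_i$ & $N_i(X)$\\
\hline\hline
1 & $X^2+4X-3$ & $X^3+7X^2+7X-7$ & $(q_1:1:X^2)$\\
2 & $-(X^2+4X+3)$ & $X^3+7X^2+14X+7$ & $(1:q_2:X^2)$\\
3 & $-7(X^2+4X-1)$ & $X^3+4X^2+3X-1$ & $(X^2:1:q_3)$\\
\hline
\end{tabular}
\end{center}
Let $T_i$ be the set of the points $N_i(X)$ with $e_i(X)=0$.

\emph{Each $T_i$ consists of three real points.} The values $e_1(-3)$,
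$e_2(-3)$ and $e_3(-2)$ are positive, while all $e_i(-1)$ are negative. So each
$e_i$ has three distinct real roots. The three coordinates of $N_i(X)$ form a
basis of the rational polynomials of degree at most $2$, so different roots
give different points.

\emph{No rational line meets $T_i$.} The $e_i$ are irreducible over $\dQ$:
the first two by Eisenstein's criterion, the third because $e_3(\pm1)\ne0$. A
rational line through $N_i(X)$ would give a nontrivial rational equation of
degree at most $2$ for $X$.

\emph{The $T_i$ are disjoint.} Each is a single Galois orbit, so it suffices to
see that no two are equal. The polynomial $e_1$ has a root in $(-3,-1)$, and
$e_2$ has a root below $-3$. These give a point of $T_1$ with signs $(-:+:+)$
and a point of $T_2$ with signs $(+:-:+)$. But every point of $T_2$ has signs
$(+:\ast:+)$, and every point of $T_3$ has signs $(+:+:\ast)$.

Finally, $q_i(X)\ne0$ at a root $X$ of $e_i$. By (\ref{eqnThree}), the values
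$\xi=\pm\sqrt{q_i(X)}$ give two distinct points of $\Gamma$ above $N_i(X)$.
So $T_1\cup T_2\cup T_3$ is a set of nine points as required.
\end{proof}

\subsection{The Line}
It remains to intersect the two components of $f$.

\begin{Lem}\label{lemSix}
The line $\{x=h\}$ meets $D$ transversally in six real points, all smooth on
$D$. One of them is $R$, and the other five have $x\ne0$.
\end{Lem}

\begin{proof}
The point $(1:1:\rho^2)$ of this line lies on $D$ whenever $\rho$ is a root of
one of
\[
-7\,\Gamma(1,1,\rho)=\rho\,(\rho^2+14\rho+28),\qquad
-7\,\Gamma(1,-1,\rho)=\rho^3-28\rho-56.
\]
The first has the roots $0$ and $-7\pm\sqrt{21}$. The second is irreducible by
Eisenstein's criterion at $7$, and has three real roots because it is positive
at $-3$ and negative at $0$.

These six roots have distinct squares. Indeed, two opposite roots would have
the same degree over $\dQ$, and so belong to the same irreducible factor. But
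the roots of the quadratic add up to $-14$, and two opposite roots of the
irreducible cubic would force its third root to be $0$.

We thus have six distinct real intersection points, and by B\'ezout's theorem
each has intersection multiplicity one. The root $\rho=0$ gives $x=h=0$. This
is the point $R$, the only point of the line with $x=0$.
\end{proof}

\section{The $99$ Nodes of the Surface}

\begin{Thm}[Labs]
Let $\alpha\in\dC$ be a root of $7\alpha^3+7\alpha+1$. The septic
$S_\alpha\subset\dP^3(\dC)$ of section~\ref{secSurface} has exactly $99$
singular points, and each is an ordinary double point. Exactly one root
$\alpha_\dR\approx-0.14010685$ is real, and all singular points of
$S_{\alpha_\dR}$ are real.
\end{Thm}

\begin{proof}
By lemma~\ref{lemCubic}, the singular points of $f$ are those of $D$ together
with the points of $D\cap\{x=h\}$. By lemmas~\ref{lemNine} and~\ref{lemSix},
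these are $R$ and $9+5=14$ real nodes with $x\ne0$. By lemma~\ref{lemSym}, the
singular locus of $S$ consists of $7\cdot14+1=99$ real nodes.

Lemma~\ref{lemRat} identifies $S_\alpha$ with $S$ by a linear change of
coordinates, which is real if $\alpha$ is. The cubic $7\alpha^3+7\alpha+1$ is
strictly increasing on $\dR$, so it has exactly one real root.
\end{proof}

\section{Concluding Remarks}

The proof gives slightly more than the theorem:

\begin{Cor}
The three conjugate surfaces $S_\alpha$ are projectively equivalent. Their
common model~(\ref{eqnS}) is a septic defined over $\dQ$ whose singular locus
consists of $99$ real nodes.
\end{Cor}

Labs also found a hundredth node, on the axis, after reduction modulo $5$. We
have not reproved this supplement, but the role of the prime $5$ can be seen in
the proof of lemma~\ref{lemCubic}. The critical value $\frac5{112}$ vanishes
modulo $5$, so $\Gamma$ becomes singular at $(\sigma:\tau:\rho)=(-3:1:8)$. The
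image of this point has $x=\frac{60}7\equiv0$ and so lies on the axis.

\appendix

\section*{Appendix: The Proof of Identity (\ref{eqnKey})}

Put $a:=x-z=\sigma^2$, $b:=h-z=\tau^2$ and $c:=x+h=\rho^2/7$, so that
\[
2x=c+a-b,\qquad 2h=c-a+b,\qquad 2z=c-a-b.
\]
Inserting this into $L=a^3+7a^2z+7az^2-7z^3$ and $C_0=8b^3+28bhz-7hx^2$ gives
\begin{align*}
8L&=-7c^3+7(5a+3b)c^2-7(3a^2+10ab+3b^2)c\\
&\qquad+a^3+21a^2b+35ab^2+7b^3,\\
8C_0&=-7c^3-7(a-9b)c^2+7(a^2-18ab+b^2)c\\
&\qquad+7a^3+35a^2b+21ab^2+b^3.
\end{align*}
Hence
\begin{align*}
8(\sigma L-\tau C_0)&=-7(\sigma-\tau)c^3
+7(5\sigma^3+\sigma^2\tau+3\sigma\tau^2-9\tau^3)c^2\\
&\qquad-7(3\sigma^5+\sigma^4\tau+10\sigma^3\tau^2-18\sigma^2\tau^3
+3\sigma\tau^4+\tau^5)c+(\sigma-\tau)^7.
\end{align*}
On the other hand, separating the parts of $\Gamma$ which are even and odd in
$\rho$,
\begin{align*}
\Gamma(\sigma,\tau,\rho)\,\Gamma(\sigma,\tau,-\rho)
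&=\big((\sigma-\tau)^3-7(\sigma+\tau)c\big)^2
-7c\,\big(\sigma^2+4\sigma\tau-\tau^2+c\big)^2\\
&=-7c^3+7(5\sigma^2+6\sigma\tau+9\tau^2)c^2\\
&\qquad-7(3\sigma^4+4\sigma^3\tau+14\sigma^2\tau^2-4\sigma\tau^3-\tau^4)c
+(\sigma-\tau)^6.
\end{align*}
Multiplying by $\sigma-\tau$ yields the previous expression. \qed

\begin{thebibliography}{9}

\bibitem{both}
H.-C. Graf v.~Bothmer, \emph{Finite field experiments} (with an appendix by
S.~Wiedmann), arXiv:0710.4268.

\bibitem{cc}
F.~Catanese and G.~Ceresa, \emph{Constructing sextic surfaces with a given
number $d$ of nodes}, J. Pure Appl. Algebra \textbf{23} (1982), 1--12.

\bibitem{chm}
S.~V. Chmutov, \emph{Examples of projective surfaces with many singularities},
J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem{endr}
S.~Endra\ss, \emph{A projective surface of degree eight with 168 nodes},
J. Algebraic Geom. \textbf{6} (1997), 325--334; arXiv:alg-geom/9507011.

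\bibitem{har}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52,
Springer, 1977.

\bibitem{labs}
O.~Labs, \emph{A septic with 99 real nodes}, Rend. Sem. Mat. Univ. Padova
\textbf{116} (2006), 299--313. Our references are to the preprint of
September 2004, arXiv:math/0409348.

\bibitem{var}
A.~N. Varchenko, \emph{On the semicontinuity of the spectrum and an upper bound
for the number of singular points of a projective hypersurface}, Soviet Math.
Dokl. \textbf{27} (1983), 735--739.

\end{thebibliography}

\end{document}
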